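\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\Dsg{\cD_{\rm sg}}
\def\mod{\operatorname{mod}}
\def\grmod{\operatorname{grmod}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\gr{\operatorname{gr}}
\def\Sh{\operatorname{Sh}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\uCM{\underline{\operatorname{CM}}}
\def\Lo{\otimes^{\rm L}}
\def\wt{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
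\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative Derived Kn\"orrer Periodicity]
{Noncommutative Derived Kn\"orrer Periodicity and Smooth Quadric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative Kn\"orrer periodicity theorem of Mori and Ueyama compares a normal element $f$ with $f+u^2+v^2$ in a twofold Ore extension by a square root of the normalizing automorphism. We extend it to normal elements $f+gu$ of an arbitrary Ore extension of a right noetherian ring, derivations included, and more generally to normal elements $f+\sum g_iu_i$ of filtered Koszul extensions of any rank. The reduced ring may be singular and need not be a subring. For $\sum g_iu_i$ itself, we show that our regularity condition on the $g_i$ is necessary and sufficient. We also extend the theorem of Mori and Ueyama on smooth high rank quadric hypersurfaces from at most six variables to any number of variables, provided that at most six of them have weight zero for some grading.
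\end{abstract}

\maketitle

\section{Introduction}

Kn\"orrer \cite{Kn} showed that adding $u^2+v^2$ to the equation of a hypersurface does not change its stable category $\uCM$ of maximal Cohen-Macaulay modules. Building on work of Conner, Kirkman, Moore and Walton \cite{CKMW}, Mori and Ueyama obtained the following noncommutative version.

\begin{theorem}[{\cite[Theorem 1.3]{MU}}]\label{thm.mu}
Let $S$ be a noetherian AS-regular algebra over an algebraically closed field of characteristic not $2$, and let $f$ be a homogeneous regular normal element of even degree. If a graded automorphism $\sigma$ fixes $f$ and satisfies $af=f\sigma^2(a)$ for all $a\in S$, then
$$\uCM^{\ZZ}(S/(f))\cong \uCM^{\ZZ}(S[u;\sigma][v;\sigma]/(f+u^2+v^2)).$$
\end{theorem}

For quadrics, there are related results for polynomial extensions \cite{HY}, tensor products \cite{HMY} and double Ore extensions \cite{LSW}. Chen and Wu \cite{CW} allow any ring in which $2$ is invertible, still using the square root $\sigma$. They obtain an equivalence for factorizations by arbitrary projective modules, and an equivalence up to retracts for finitely generated ones. In all these results, the new equation is the sum of $f$ and a quadratic form in new variables.

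Much more is true in the commutative case. The derived Kn\"orrer periodicity theorem of Orlov, Isik, Shipman and Hirano \cite{O1,Is,Shi,Hi} compares $f+\sum g_iu_i$ with the restriction of $f$ to the possibly singular zero locus of the $g_i$. In this paper, we prove such a theorem for noncommutative rings. We use the relative singularity category $\Dsg(T,F)$ of a regular normal element $F\in T$ (Definition \ref{def.sg}). It is the usual singularity category of $T/(F)$ if $T$ has finite global dimension, and its graded version is $\uCM^{\ZZ}(T/(F))$ if $T$ is noetherian AS-regular. The case of rank one reads as follows.

\begin{theorem}[Corollary \ref{cor.ore}]\label{thm.iore}
Let $R$ be a right noetherian ring and $T=R[u;\sigma,\delta]$ an Ore extension with $\sigma$ bijective. Let $F=f+gu$ be a normal element of $T$, where $f,g\in R$ and $g$ is regular. Then $g$ is normal in $R$, and $f$ is normal in $R/(g)$. If $f$ is regular in $R/(g)$, then
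$$\Dsg(R/(g),f)\cong \Dsg(T,F).$$
The same holds for graded modules in the graded case.
\end{theorem}

Theorem \ref{thm.mu} is the special case in which $\delta=0$ and $R$ is itself an Ore extension with variable $g$. Theorem \ref{thm.iore} needs no such structure on $R$, and no condition on the field, the degree or the normalizing automorphism. Unlike \cite{CW}, we assume the noetherian property and the regularity of $f$. In return, we obtain equivalences for finitely generated modules without adding direct summands.

This paper is organized as follows. In Section 2, we define Koszul extensions $R\subset T$, which include Ore extensions and the inclusion of the enveloping algebra of a Borel subalgebra. To the symbol $s=\sum g_iu_i$ of a normal element $F=f+\sum g_iu_i$ we attach an ideal $I=\sum g_iR$ and a Koszul complex $\cK$ with $H_0(\cK)=R/I$. We call $s$ Koszul regular if $\cK$ has no higher homology.

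In Section 3, we prove the main result.

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.imain}
Let $T$ be a Koszul extension of $R$, and let $F\in T_{\leq 1}$ be a normal element whose symbol is regular and Koszul regular. If the constant term $f$ of $F$ is regular in $S=R/I$, then $-\otimes_RT$ induces an equivalence
$$\Dsg(S,f)\cong \Dsg(T,F).$$
The same holds for graded modules in the graded case.
\end{theorem}

For the symbol itself, we determine the category with no assumption on $\cK$.

\begin{theorem}[Theorem \ref{thm.hom}]
Let $G=\gr T$, and let $s\in G_1$ be any regular normal element. Then $\cK$ has a dg ring structure for which $\Dsg^{\ZZ}(G,s)\cong\cD^b(\mod\cK)$. The functor $-\otimes_RG:\cD^b(\mod R/I)\to\Dsg^{\ZZ}(G,s)$ is an equivalence if and only if $s$ is Koszul regular.
\end{theorem}

This is a noncommutative form of the theorem of Isik \cite{Is}. Its proof is a Koszul duality argument in the spirit of \cite{MR,Po}, combined with Shamash's construction \cite{Sha,Ei} and Orlov's truncation by degree \cite{O2}. Theorem \ref{thm.imain} then follows by passing to the Rees ring. The idea of deducing the inhomogeneous case from the homogeneous one is also used in \cite{Hi}.

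In Section 4, we apply the theorem to Ore extensions, generalized Weyl algebras and Casimir elements.

In Section 5, we study a smooth quadric hypersurface $A=S/(f)$ in a quantum $\PP^{n-1}$, with no assumption that $S$ is an extension. Mori and Ueyama determined $\uCM^{\ZZ}(A)$ when $f$ has high rank and $n\leq 6$ \cite[Theorem 1.5]{MU}. We show that variables of nonzero weight do not count towards this bound.

\begin{theorem}[Corollary \ref{cor.hr}]\label{thm.ihr}
Suppose that $S$ has a second $\ZZ$-grading in which $f$ has weight zero, and let $n_0$ be the dimension of the weight zero part of $S_1$. If $n_0\leq 2$, or if $n_0\leq 6$ and $f$ has high rank, then
$$\uCM^{\ZZ}(A)\cong\begin{cases}\cD^b(\mod k)&\text{if $n$ is odd,}\\ \cD^b(\mod (k\times k))&\text{if $n$ is even.}\end{cases}$$
\end{theorem}

The trivial grading gives back their theorem. We have not been able to decide whether high rank alone suffices when $n_0\geq 7$.

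\section{Preliminaries}

\subsection{Terminology and Notation}

Modules are right modules unless we say otherwise. We write $\mod T$ and $\grmod T$ for the categories of finitely generated modules and finitely generated graded modules. An element is \emph{regular} if it is not a zero divisor on either side. A regular normal element $F\in T$ determines an automorphism $\nu$ by $aF=F\nu(a)$, and $\nu(F)=F$. We use the Koszul sign rule for complexes.

The next definition follows Efimov and Positselski \cite{EP}.

\begin{definition}\label{def.sg}
Let $T$ be a right noetherian ring, $F\in T$ a regular normal element, and $A=T/(F)$. Let $\cP(T,F)$ be the thick subcategory of $\cD^b(\mod A)$ generated by the objects $L\Lo_TA$ with $L\in\mod T$. We put
$$\Dsg(T,F):=\cD^b(\mod A)/\cP(T,F).$$
If $T$ is graded by an abelian group $\Gamma$ and $F$ is homogeneous, then $\Dsg^{\Gamma}(T,F)$ is defined in the same way from graded modules.
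\end{definition}

If $T$ has finite right global dimension, then $\cP(T,F)$ consists of the perfect complexes, so $\Dsg(T,F)$ is the singularity category $\Dsg(A)$. If $T$ is noetherian AS-regular and $\deg F>0$, then $A$ is noetherian AS-Gorenstein, so $\Dsg^{\ZZ}(T,F)\cong\uCM^{\ZZ}(A)$ by Buchweitz's theorem \cite{Bu}.

\subsection{Koszul Extensions}

\begin{definition}
An $\NN$-graded ring $G$ with $G_0=R$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item $G$ is right noetherian, and is projective as a left $R$-module.
\item The graded left $G$-module $R=G/G_{\geq1}$ has a finite resolution
$$0\to P_m\xrightarrow{d}\cdots\xrightarrow{d}P_0\to R\to0,\qquad P_i=G\otimes_RK_i,$$
where $K_i$ is a finitely generated projective left $R$-module placed in degree $i$.
\end{enumerate}
A filtered ring $T=\bigcup_{i\geq0}T_{\leq i}$ is a \emph{Koszul extension} of $R=T_{\leq0}$ if $\gr T$ is admissible.
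\end{definition}

Here $K_i$ is the part of $P_i$ of lowest degree. By exactness, $d$ is injective on $K_i$ for $i\geq1$, and we may identify $K_0=R$ and $K_1=G_1$.

Let $s\in G_1$ be a regular normal element with automorphism $\nu$. Left multiplication by $s$ is a chain map of $P$ which induces zero on $R$. It is $\nu^{-1}$-semilinear. Hence there are $\nu^{-1}$-semilinear maps $h:P_i\to P_{i+1}$ of degree $1$ with $dh+hd=s$. They send $K_i$ to $K_{i+1}$. Since $d$ is injective on $K_{i+1}$, induction on $i$ shows that $h$ is unique. The same induction, applied to $dh^2=h^2d$, shows that $h^2=0$. Note that $h(1)=s$.

\begin{definition}
The \emph{Koszul complex} $\cK$ of $s$ has terms $\cK_i=\Hom_{R^o}(K_i,R)$ and differential $\partial(\phi)=\nu\circ\phi\circ h$. We say that $s$ is \emph{Koszul regular} if $H_i(\cK)=0$ for all $i>0$. The \emph{coefficient ideal} of $s$ is
$$I=\{\phi(s)\mid\phi\in\Hom_{R^o}(G_1,R)\}.$$
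\end{definition}

Thus $I$ is the smallest right ideal with $s\in IG_1$. It is two-sided because $r\phi(s)=\phi(s\nu(r))$, and $\nu(I)=I$ because $\nu(s)=s$. In particular, $H_0(\cK)=R/I$.

\begin{lemma}\label{lem.const}
Let $T$ be a Koszul extension of $R$. Let $F\in T_{\leq1}$ be a normal element whose symbol $s\in G_1$ is regular in $G=\gr T$. Then $F$ is regular, $\nu$ preserves the filtration, and $s$ is normal. There is $f\in R$, unique modulo $I$, such that $F-f\in IT_{\leq1}$. Moreover, $rf\equiv f\nu(r)$ modulo $I$ for all $r\in R$, so $f$ is normal in $R/I$.
\end{lemma}

\begin{proof}
Multiplication by $F$ on either side raises the filtration degree by exactly one. This gives the first three claims. The element $f$ exists because $s\in IG_1$. Since $T_{\leq1}\cong R\oplus G_1$ as left $R$-modules, we have $IT_{\leq1}\cap R=I$. This gives uniqueness, and reducing $rF=F\nu(r)$ modulo $IT_{\leq 1}$ gives the last claim.
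\end{proof}

We call $f$ the \emph{constant term} of $F$.

We will use the following form of Shamash's construction \cite{Sha,Ei}.

\begin{lemma}\label{lem.sh}
Let $s\in G_1$ be central, and let $(C,\delta)$ be a complex of graded left or right $G$-modules on which $s$ acts injectively. Let $e:C^n\to C^{n-1}$ be $G$-linear maps of degree $1$ with $\delta e+e\delta=s$ and $e^2=0$. Put
$$\Sh(C)=\bigoplus_{l\geq0}(C/Cs)(-l)[2l],$$
with differential $D=\delta+e\chi$, where $\chi$ maps the $l$-th summand identically to the $(l-1)$-th and kills the zeroth. Then the natural map from $C$ to the zeroth summand is a quasi-isomorphism $C\to\Sh(C)$.
\end{lemma}

\begin{proof}
Define $D$ and $\chi$ in the same way on $U=\bigoplus_{l\geq0}C(-l)[2l]$. Then $D^2=s\chi$ and $\Sh(C)=U/Us$. The map $\chi$ commutes with $D$, is surjective, and has kernel $C$.

Suppose that $Dx=ys$, and choose $y'$ with $\chi y'=y$. Applying $D$ gives $\chi x=Dy$, so $x-Dy'$ lies in $C$, and it is a cycle. This proves surjectivity on cohomology. If a cycle $c\in C$ equals $Dx+ys$, then $c=Dx'$ with $x'=x+Dy'$, where again $\chi y'=y$. From $Dc=0$ we get $\chi x'=0$, so $x'\in C$. This proves injectivity.
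\end{proof}

\section{Noncommutative Derived Kn\"orrer Periodicity}

\subsection{The Homogeneous Case}

In this subsection, $G$ is admissible, $s\in G_1$ is regular normal, $B=G/(s)$ and $S=R/I$. If $N$ is an $S$-module, then $N\otimes_RG$ is a graded $B$-module, because $s\in IG_1$. This gives an exact functor
$$\Phi=-\otimes_RG:\mod S\to\grmod B.$$

We first make $s$ central by a Zhang twist \cite{Zh}. Inside $G[z^{\pm1};\nu]$, where $az=z\nu(a)$ and $\deg z=0$, put $G'=\bigoplus_iG_iz^{-i}$. The element $s'=sz^{-1}$ is regular and central in $G'$. The functors $M\mapsto\bigoplus M_iz^{-i}$ and $L\mapsto\bigoplus z^{-i}L_i$ identify the graded right and left modules over $G$ with those over $G'$. The ring $G'$ is admissible, with $K'_i=z^{-i}K_i$ and $h'(z^{-i}x)=z^{-i-1}h(x)$. The maps $\phi\mapsto(z^{-i}x\mapsto\nu^i\phi(x))$ identify the Koszul complexes of $s$ and $s'$. The ideal $I$, the functor $\Phi$ and the category $\Dsg^{\ZZ}(G,s)$ are unchanged.

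\emph{For the rest of this subsection, we therefore assume that $s$ is central.}

Each $\phi\in\cK_i$ lifts to a family of $G$-linear maps $P_j\to P_{j-i}$ of degree $-i$ which graded commutes with $d$. The lift is unique because $d$ is injective on $K_j$ for $j\geq1$. Thus $\cK$ is the ring of all such families, and we let it act on $P$ from the right. Its subring $\cK_0$ is $R$. For $a\in\cK$, we have $[d,[h,a]]=[s,a]=0$. Hence $[h,-]$ is a derivation of $\cK$, and it agrees with $\partial$ up to sign.

So $\cK$ is a dg ring with $H_0(\cK)=S$. Let $\cD^b(\mod\cK)$ be the derived category of dg right $\cK$-modules whose total cohomology is finitely generated over $S$. By truncation, it is generated by $\mod S$.

Put $\cD=\cD^b(\grmod B)$, and let $\cP\subset\cD$ be the subcategory with $\Dsg^{\ZZ}(G,s)=\cD/\cP$. For a bounded complex $M$ of graded $B$-modules, define
$$\Lambda M=M\otimes_GP=\bigoplus_{n,j,i}M^n_j\otimes_RK_i,$$
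with differential $d_M+d+h$. The summand $M_j^n\otimes_RK_i$ has cohomological degree $n+2j+i$ and internal degree $j+i$. The differential squares to zero because $s$ kills $M$, and $\Lambda M$ is a dg $\cK$-module.

\begin{lemma}\label{lem.ker}
\begin{enumerate}
\item $\Lambda$ induces a triangle functor $\cD\to\cD^b(\mod\cK)$ with kernel $\cP$.
\item Let $\cD_{\geq0}\subset\cD$ consist of the objects whose cohomology lies in internal degrees $\geq0$. There is a thick subcategory $\cP_{<0}\subset\cP$ such that $\cD_{\geq0}\to\cD/\cP_{<0}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Lambda$ preserves quasi-isomorphisms because the $K_i$ are projective. The elements of internal degree $>a$ form a subcomplex of $\Lambda M$. Let $\Lambda_aM$ be the quotient. This filtration is finite in each cohomological degree, and its subquotients are $(M\Lo_GR)_a[-2a]$. Since $G$ is right noetherian and $P$ is finite, the total cohomology of $M\Lo_GR$ is finitely generated over $R$. Hence $\Lambda M\in\cD^b(\mod\cK)$, and $\Lambda M\simeq\Lambda_aM$ for $a\gg0$.

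By Lemma \ref{lem.sh} applied to $(P,d,h)$, the complex $\Sh(P)$ is a projective resolution of the left $B$-module $R$. Comparing terms gives $(M\otimes_B\Sh(P))_a=\Lambda_aM[2a]$. Therefore
\begin{equation}\label{eq.ker}
\Lambda M\simeq0\iff(M\Lo_BR)_a\simeq0\ \text{ for all }a\gg0.
\end{equation}
The right side holds for $M=L\Lo_GB$, so $\Lambda$ kills $\cP$.

Let $0\neq M\in\cD$, and let $a$ be the lowest internal degree in which $M$ has cohomology. Then $(M\Lo_BR)_a\simeq M_a$, and there is a triangle
\begin{equation}\label{eq.peel}
M_a\Lo_RB(-a)\to M\to M'\to
\end{equation}
in which $M'$ has cohomology only in internal degrees $>a$. The first term is $(M_a\otimes_RG(-a))\Lo_GB$, so it lies in $\cP$. Moreover, $M\Lo_BR$ and $M'\Lo_BR$ agree in degrees $>a$. If $\Lambda M\simeq0$, then \eqref{eq.ker} shows that repeating \eqref{eq.peel} leads to the zero object in finitely many steps. Hence $M\in\cP$, which proves (1).

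Let $\cP_{<0}$ be generated by the objects $N\Lo_RB(-a)$ with $N\in\cD^b(\mod R)$ and $a<0$. By adjunction, $\Hom(\cP_{<0},\cD_{\geq0})=0$. By \eqref{eq.peel}, every object of $\cD$ receives a morphism from an object of $\cP_{<0}$ with cone in $\cD_{\geq0}$. This proves (2).
\end{proof}

\begin{theorem}\label{thm.hom}
Let $G$ be admissible and $s\in G_1$ a regular normal element.
\begin{enumerate}
\item $\Lambda$ induces an equivalence $\Dsg^{\ZZ}(G,s)\cong\cD^b(\mod\cK)$.
\item $\Dsg^{\ZZ}(G,s)$ is generated by the modules $N\otimes_RG$ with $N\in\mod S$.
\item $\Phi:\cD^b(\mod S)\to\Dsg^{\ZZ}(G,s)$ is an equivalence if and only if $s$ is Koszul regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be a bounded complex of $S$-modules. Then $\Lambda\Phi N=N\otimes_RP$. The summand $N\otimes_RK_0$ of internal degree zero is a dg submodule, since $h(n\otimes1)=n\otimes s=0$. Each $(P,d)_a$ with $a>0$ is a bounded acyclic complex of projective left $R$-modules. So the inclusion is a natural quasi-isomorphism of dg $\cK$-modules
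\begin{equation}\label{eq.res}
N\xrightarrow{\ \sim\ }\Lambda\Phi N.
\end{equation}

(1) We construct a left adjoint of $\Lambda$ on $\cD_{\geq0}$. Consider
$$P^*=\Hom_G(P,G)=\cK\otimes_RG.$$
We regrade it so that $\cK_i\otimes_RG$ is generated in internal degree $0$ and sits in cohomological degree $-i$. The transpose of $h$ is the differential $\partial\otimes1$, which makes $P^*$ a dg $(\cK,G)$-bimodule. The transpose of $d$, suitably signed, is a $\cK$-linear homotopy as in Lemma \ref{lem.sh}. Hence $Y=\Sh(P^*)$ is a dg $(\cK,B)$-bimodule, and it is a bounded above complex of projective $B$-modules.

We have $\Hom_B(\cK_i\otimes_RB(-l),M)_0=M_l\otimes_RK_i$. Therefore
$$\Hom_B(Y,M)_0=\Lambda M$$
for every bounded complex $M$ whose terms lie in internal degrees $\geq0$. Every object of $\cD_{\geq0}$ has such a representative.

For a semifree dg $\cK$-module $N$, we have $N\otimes_{\cK}Y=\Sh(N\otimes_RG)$, where $N\otimes_RG$ has the differential $d_N\otimes1$. By Lemma \ref{lem.sh}, its cohomology is $H^*(N)\otimes_RG$. It follows that $\Phi'=-\Lo_{\cK}Y$ maps $\cD^b(\mod\cK)$ to $\cD_{\geq0}$ and is left adjoint to $\Lambda|_{\cD_{\geq0}}$. It also follows that $\Phi'N\cong N\otimes_RG$ for $N\in\mod S$.

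For such $N$, the complex $\Lambda\Phi'N$ has cohomology only in degree zero, by \eqref{eq.res}. The unit of the adjunction sends $n\in N$ to the morphism $Y\to N\otimes_RG$ with $1\mapsto n\otimes1$, so it induces the isomorphism \eqref{eq.res} on $H^0$. Since $\mod S$ generates $\cD^b(\mod\cK)$, the unit is always an isomorphism. Thus $\Lambda$ identifies $\cD^b(\mod\cK)$ with the quotient of $\cD_{\geq0}$ by the kernel of $\Lambda$. Now (1) follows from Lemma \ref{lem.ker}.

(2) This follows from (1) and \eqref{eq.res}.

(3) By (1) and \eqref{eq.res}, $\Phi$ is an equivalence if and only if the restriction functor $\cD^b(\mod S)\to\cD^b(\mod\cK)$ is one. This is the case if $\cK\to S$ is a quasi-isomorphism.

Conversely, suppose that restriction is an equivalence. Then $\cK$ is the restriction of a bounded complex $W$ over $\mod S$, and $\Hom(W,N[i])=0$ for all $N\in\mod S$ and $i\neq0$. For $i>0$, an embedding of $H^{-i}(W)$ in an injective $S$-module $E$ extends to a chain map $W\to E[i]$. This map factors through $N[i]$ for a finitely generated submodule $N\subset E$, so it is zero in the derived category. Hence $H_i(\cK)=H^{-i}(W)=0$.
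\end{proof}

Koszul regularity can be checked on the ring $R/I$ alone. Recall that $m$ is the length of $P$.

\begin{lemma}\label{lem.grade}
If $S$ has projective dimension at most $m$ as a right $R$-module and $\Ext^i_R(S,R)=0$ for $i<m$, then $s$ is Koszul regular.
\end{lemma}

\begin{proof}
Form a triangle $Z\to\cK\to S\to$ of complexes of $R$-modules. Then $Z$ is perfect. Its homology consists of $S$-modules and lies in homological degrees $\geq1$. For an $S$-module $N$, the complex
$$\RHom_R(N,R)\simeq\RHom_S(N,\RHom_R(S,R))$$
has no cohomology in degrees $<m$. Hence $\Ext_R^i(Z,R)=0$ for $i\leq m$. For $i>m$, this group vanishes because $\Ext^i_R(\cK,R)=\Ext_R^{i+1}(S,R)=0$. A perfect complex with zero dual is zero, so $Z\simeq0$.
\end{proof}

\subsection{Rees Rings}

Let $T$, $F$, $G$, $s$ and $f$ be as in Lemma \ref{lem.const}, and put $S=R/I$. We no longer assume that $s$ is central. Let
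$$\wt T=\bigoplus_{i\geq0}T_{\leq i}t^i\subset T[t],\qquad \wt F=Ft\in\wt T_1.$$
Then $\wt T/(t)=G$ and $\wt T/(t-1)=T$. The element $\wt F$ is regular normal.

\begin{lemma}\label{lem.rees}
The ring $\wt T$ is admissible, and the coefficient ideal of $\wt F$ is $I+fR$. If $s$ is Koszul regular and $f$ is regular in $S$, then $\wt F$ is Koszul regular.
\end{lemma}

\begin{proof}
The ring $\wt T$ is right noetherian because $\wt T/(t)$ is. It is projective as a left $R$-module because $T_{\leq i}\cong G_0\oplus\dots\oplus G_i$.

Put $\widehat P_i=\wt T\otimes_RK_i$, and lift $d$ to $\wt T$-linear maps $\widehat d$ of degree zero. Write $\widehat d^{\,2}=t\theta$, so that $\theta$ commutes with $\widehat d$. Define a complex $\wt P$ by
$$\wt P_i=\widehat P_i\oplus\widehat P_{i-1}(-1),\qquad \wt d(x,y)=(\widehat dx+ty,\ -\theta x-\widehat dy).$$
The map $\pi:\wt P\to P$ sending $(x,y)$ to $x$ modulo $t$ is a surjective chain map. Its kernel is acyclic, because a cycle $(tx,y)$ equals $\wt d(0,x)$. Thus $\wt P$ resolves $R$, and $\wt T$ is admissible with $\wt K_i=K_i\oplus K_{i-1}$.

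Let $\wt h$ be the homotopy for $\wt F$. The induction which proves the uniqueness of $h$ shows that $\pi\wt h=h\pi$. Hence $\wt h$ preserves the subcomplex $\{(0,y)\}$ of $\wt P/t\wt P$. This subcomplex is a shift of $(P,-d)$, so $\wt h$ acts on it as $-h$, again by uniqueness. Dualizing, we get an exact sequence of complexes of abelian groups
$$0\to\cK\to\wt\cK\to\cK[1]\to0.$$

We have $\wt F=\widehat d(s)+f't$ for some $f'\in R$. Since $\widehat d(s)\in I\wt T_1$, we get $f'\equiv f$ modulo $I$. Thus $\wt h(1)=(s,f')$. This shows that the coefficient ideal is $I+fR$, and that the connecting map $H_0(\cK)\to H_0(\cK)$ is $r\mapsto\nu(fr)$. The last claim now follows from the long exact sequence.
\end{proof}

\subsection{The Periodicity Theorem}

\begin{theorem}[Noncommutative derived Kn\"orrer periodicity]\label{thm.main}
Let $T$ be a Koszul extension of $R$. Let $F\in T_{\leq1}$ be a normal element whose symbol $s$ is regular and Koszul regular, with coefficient ideal $I$. Suppose that the constant term $f$ is regular in $S=R/I$. Then $-\otimes_RT$ induces a triangle equivalence
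$$\Dsg(S,f)\cong\Dsg(T,F).$$
If $T$ is also graded by an abelian group $\Gamma$, the $T_{\leq i}$ are graded, and $F$ is homogeneous, then it induces $\Dsg^{\Gamma}(S,f)\cong\Dsg^{\Gamma}(T,F)$.
\end{theorem}

\begin{proof}
Put $A=T/(F)$, $\wt A=\wt T/(\wt F)$ and $B=G/(s)=\wt A/(t)$. By Lemma \ref{lem.rees} and Theorem \ref{thm.hom} (3),
$$\wt\Phi=-\otimes_R\wt T:\cD^b(\mod S/(f))\to\Dsg^{\ZZ}(\wt T,\wt F)$$
is an equivalence.

Since $\wt A[t^{-1}]=A[t^{\pm1}]$, the functor $M\mapsto M[t^{-1}]_0$ identifies $\mod A$ with the quotient of $\grmod\wt A$ by the Serre subcategory of $t$-power torsion modules. The bounded derived category of a Serre quotient is the Verdier quotient by the complexes with cohomology in the Serre subcategory \cite[Theorem 3.2]{Mi}. Every $L\in\mod T$ is of the form $\wt L[t^{-1}]_0$ with $\wt L\in\grmod\wt T$, and then $\wt L\Lo_{\wt T}\wt A$ is sent to $L\Lo_TA$. Hence
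$$\Dsg(T,F)\cong\Dsg^{\ZZ}(\wt T,\wt F)/\cT,$$
where $\cT$ is the thick subcategory generated by $\grmod B$. The composite of $\wt\Phi$ with this quotient functor is $-\otimes_RT$. It remains to show that $\wt\Phi$ identifies $\cP(S,f)$ with $\cT$.

Call $N\in\mod S$ \emph{torsion-free} if $f$ acts injectively on it. Submodules of free modules are torsion-free, so the torsion-free modules generate $\cD^b(\mod S)$. In particular, $\cP(S,f)$ is generated by the modules $N/Nf$ with $N$ torsion-free.

By Theorem \ref{thm.hom} (2) and a degree shift, $\cD^b(\grmod B)$ is generated by the objects $L\Lo_GB$ with $L\in\grmod G$, together with the modules $(N\otimes_RG)(1)$ with $N$ torsion-free. Since $s$ is regular, $G\Lo_{\wt T}\wt A\simeq B$. Thus $L\Lo_GB\simeq L\Lo_{\wt T}\wt A$, which vanishes in $\Dsg^{\ZZ}(\wt T,\wt F)$. So $\cT$ is generated by the modules $(N\otimes_RG)(1)$.

Let $N$ be torsion-free, and put $\wt N=N\otimes_R\wt T$. Since $\wt F-ft\in I\wt T_1$, we have
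$$(n\otimes a)\wt F=nf\otimes\nu(a)t.$$
The map $n\mapsto nf$ is a $\nu$-semilinear bijection $N\to Nf$, and $\wt T$ and $G$ are flat left $R$-modules. Hence $t$ and $\wt F$ act injectively on $\wt N$, and $\wt N\wt F=(Nf\otimes_R\wt T)t$. We obtain an exact sequence in $\grmod\wt A$,
$$0\to(N/Nf)\otimes_R\wt T\xrightarrow{\ t\ }(\wt N/\wt N\wt F)(1)\to(N\otimes_RG)(1)\to0.$$
Its middle term is $\wt N(1)\Lo_{\wt T}\wt A$. Therefore $(N\otimes_RG)(1)\cong\wt\Phi(N/Nf)[1]$ in $\Dsg^{\ZZ}(\wt T,\wt F)$, as required.

In the $\Gamma$-graded case, give $t$ the $\Gamma$-degree $0$, and give the twisting variable $z$ the $\Gamma$-degree of $F$. The $K_i$ inherit $\Gamma$-gradings, and the twisted elements $sz^{-1}$ and $\wt Fz^{-1}$ have $\Gamma$-degree $0$. All the constructions in this section are then $\Gamma$-homogeneous, and the same proof applies to $\Gamma$-graded modules.
\end{proof}

\section{Ore Extensions and Other Examples}

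We write $R[u;\sigma,\delta]$ for the Ore extension with $au=u\sigma(a)+\delta(a)$, where $\sigma$ is an automorphism.

\begin{corollary}\label{cor.ore}
Let $R$ be right noetherian, and let $F=f+gu$ be a normal element of $T=R[u;\sigma,\delta]$, where $f,g\in R$ and $g$ is regular. Then $g$ is normal in $R$, and $f$ is normal in $S=R/(g)$. If $f$ is regular in $S$, then $\Dsg(S,f)\cong\Dsg(T,F)$, and likewise for graded modules. In particular, if $S$ and $T$ are noetherian AS-regular and $F$ is homogeneous of positive degree, then
$$\uCM^{\ZZ}(T/(F))\cong\uCM^{\ZZ}(R/(g,f)).$$
\end{corollary}

\begin{proof}
Filter $T$ by the degree in $u$. Then $G=R[u;\sigma]$ is admissible, with resolution $0\to Gu\to G\to R\to0$. The symbol $s=gu$ is regular, so it is normal by Lemma \ref{lem.const}. This gives $rg=g\sigma^{-1}\nu(r)$ for $r\in R$, so $g$ is normal and $I=(g)$. The Koszul complex is $R\to R$, $r\mapsto\nu(gr)$, which is injective. Now apply Lemma \ref{lem.const} and Theorem \ref{thm.main}.
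\end{proof}

\begin{example}
Let $f$ be a regular normal element of a right noetherian ring $S$, with automorphism $\nu$. Let $\sigma,\tau$ be automorphisms fixing $f$ such that $\sigma\tau=\tau\sigma=\nu$. The pair $(\nu,\mathrm{id})$ always qualifies. Then $f+uv$ is normal in $S[u;\sigma][v;\tau]$ by \cite[Lemma 3.2]{MU}. Taking $R=S[u;\sigma]$ and $g=u$, we get
$$\Dsg(S,f)\cong\Dsg(S[u;\sigma][v;\tau],f+uv),$$
and likewise for graded modules. Under the hypotheses of Theorem \ref{thm.mu}, we take $\tau=\sigma$. A linear change of variables turns $uv$ into $u^2+v^2$, and we recover that theorem.
\end{example}

\begin{example}
Let $D$ be a right noetherian ring of finite right global dimension, $\sigma$ an automorphism of $D$, and $a\in D$ a regular central element. Let $T$ be generated by $D$, $x$ and $y$ subject to
$$xr=\sigma(r)x,\qquad yr=\sigma^{-1}(r)y\quad(r\in D),\qquad xy-yx=\sigma(a)-a.$$
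This is an Ore extension in $x$, with a derivation, of the skew polynomial ring in $y$ over $D$. The element $F=yx-a=xy-\sigma(a)$ is central, and $T/(F)$ is the generalized Weyl algebra $D(\sigma,a)$ of Bavula \cite{Ba}. Corollary \ref{cor.ore} with $g=y$ gives
$$\Dsg(D(\sigma,a))\cong\Dsg(D/(a)).$$
Here $\sigma$ need not preserve the ideal $(a)$.
\end{example}

\begin{example}
Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $r$ with Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, and put $m=\dim\mathfrak n$. Filter $T=U(\mathfrak g)$ by giving $R=U(\mathfrak b)$ degree $0$ and $\mathfrak g$ degree $1$. By the PBW theorem, $G=U(\mathfrak b\ltimes\mathfrak g/\mathfrak b)$, where $\mathfrak g/\mathfrak b$ is abelian. This is a noetherian domain. The Koszul complex of the polynomial ring on $\mathfrak g/\mathfrak b$ induces a resolution $G\otimes\bigwedge^i(\mathfrak g/\mathfrak b)$ of $R$, so $G$ is admissible.

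In the usual notation, the Casimir element is
$$\Omega=\sum_{i=1}^rh_i^2-2h_\rho+2\sum_{\alpha>0}e_\alpha f_\alpha\in T_{\leq1}.$$
Its symbol has coefficient ideal $I=\mathfrak nR$, so $S=U(\mathfrak h)=\mathbb C\otimes_{U(\mathfrak n)}R$. Since $R$ is free over $U(\mathfrak n)$, the Chevalley-Eilenberg resolution shows that Lemma \ref{lem.grade} applies. Completing the square in the constant term, we obtain
$$\Dsg\bigl(U(\mathfrak g)/(\Omega-c)\bigr)\cong\Dsg\bigl(\mathbb C[y_1,\dots,y_r]/(y_1^2+\dots+y_r^2-(\rho,\rho)-c)\bigr)$$
for every $c\in\mathbb C$. This removes $2m$ variables at once, although the $e_\alpha$ need not be normal. A different link between Casimir elements and matrix factorizations, through Kostant's Dirac operator, appears in \cite{FT}.
\end{example}

\section{Noncommutative Smooth Quadric Hypersurfaces}

In this section, $k$ is an algebraically closed field of characteristic not $2$, and $S$ is a quantum polynomial algebra of dimension $n\geq1$. This means that $S$ is noetherian AS-regular of dimension $n$ with Hilbert series $(1-t)^{-n}$. We fix a regular normal element $f\in S_2$ and put $A=S/(f)$. The quadric is \emph{smooth} if $\operatorname{tails}A$ has finite global dimension. The \emph{rank} of $f$ is the least number of products of two linear forms whose sum is $f$. We say that $f$ has \emph{high rank} if $\rank f\geq\lceil n/2\rceil$.

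We use the following facts from \cite[Lemmas 4.4, 4.11, 4.13 and Theorem 5.5]{MU}, which extend results of \cite{SV}.
\begin{itemize}
\item $S$ and $A$ are Koszul, and $S^!=A^!/(w)$ for a regular normal element $w\in A^!_2$.
\item $L=A^![w^{-1}]$ is strongly graded. The algebra $C(A)=L_0$ is finite dimensional, and $\uCM^{\ZZ}(A)\cong\cD^b(\mod C(A))$.
\item The quadric is smooth if and only if $C(A)$ is semisimple.
\end{itemize}

A \emph{weight grading} is a second $\ZZ$-grading of the algebra $S$, compatible with the degree, in which $f$ has weight zero. It induces gradings on $S^!$, $A^!$ and $L$, and $w$ has weight zero. Fix a weight grading. Let $a_1,\dots,a_n$ be the weights of $S^!_1$, and let $n_0$ be the number of those that are zero. For a finite dimensional space $V$ graded by weight, let $\ch V\in\ZZ[z^{\pm1}]$ be its character.

\begin{lemma}\label{lem.char}
$\sum_i\ch(S^!_i)\,t^i=\prod_{i=1}^n(1+z^{a_i}t)$.
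\end{lemma}

\begin{proof}
Put $p(z,t)=\sum_i\ch(S^!_i)(-t)^i$, so that $p(1,t)=(1-t)^n$. Choose a companion matrix $X\in M_n(\ZZ[z^{\pm1}])$ with $\det(1-tX)=p$. Then $\tr X=\sum_iz^{a_i}$. By Newton's identities, it is enough to show that
$$\Delta_l:=\tr X^l-\sum_iz^{la_i}$$
vanishes for all $l\geq1$.

Since $S$ is Koszul, $1/p=\sum_i\ch(S_i^*)t^i$. This series converges for $|z|=1$ and $|t|<1$, because $\dim S_i$ grows polynomially. Thus the eigenvalues of $X$ have absolute value at most $1$ when $|z|=1$. It follows that the coefficients of $\tr X^l$ lie in $[-n,n]$. For a prime $l$, we have $\tr X^l\equiv(\tr X)^l\equiv\sum_iz^{la_i}$ modulo $l$. Hence $\Delta_l=0$ for every prime $l>2n$.

Over $\mathbb Q[z]/(z-1)^j$, both $X$ and $z$ are unipotent. So the image of $\Delta_l$ in this ring is a polynomial function of $l$. It has infinitely many zeros, so it vanishes identically. As $j$ is arbitrary, $\Delta_l=0$ for all $l\geq 1$.
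\end{proof}

\begin{theorem}\label{thm.wt}
Suppose that the quadric is smooth. Then $n-n_0=2m$ is even, and the following hold.
\begin{enumerate}
\item If $n_0=0$, then $C(A)\cong M_{2^{m-1}}(k)\times M_{2^{m-1}}(k)$.
\item If $n_0\geq1$, then $C(A)\cong\prod_jM_{2^mc_j}(k)$ for positive integers $c_j$ such that
$$\sum_jc_j^2=2^{n_0-1}\qquad\text{and}\qquad c_j\geq\rank f-m.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Reversing the grading if necessary, we may assume that at most half of the nonzero $a_i$ are negative. Since $L$ is strongly graded, the algebra
$$E=\begin{pmatrix}L_0&L_{-1}\\ L_1&L_0\end{pmatrix}$$
is Morita equivalent to $C(A)$, so it is semisimple. The weight grading is an action of $\mathbb G_m$. This action fixes each block of $E$, and every cocharacter of a projective linear group lifts to the general linear group. Hence $E=\prod_j\End(N_j)$ for spaces $N_j$ graded by weight. The two diagonal idempotents give graded decompositions $N_j=N_j^0\oplus N_j^1$, and $C(A)=\prod_j\End(N_j^0)$. Put $\chi_j^e=\ch N_j^e$ and $\chi_j=\chi_j^0+\chi_j^1$.

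The space $L_i$ is filtered by the subspaces $A^!_{i+2l}w^{-l}$, so $\ch L_i$ is the sum of the $\ch S^!_r$ with $r\equiv i$ modulo $2$. By Lemma \ref{lem.char}, for $|z|=1$ and either sign,
\begin{equation}\label{eq.sq}
\sum_j|\chi_j^0\pm\chi_j^1|^2=2\ch L_0\pm(\ch L_1+\ch L_{-1})=2\prod_i(1\pm z^{a_i}).
\end{equation}

In particular, $\prod_i(1+z^{a_i})$ is nonnegative on the unit circle, so its zeros there have even order. Its order at a primitive $2b$-th root of unity is the number of $a_i$ which are odd multiples of $b$. By descending induction on $b>0$, the number of $i$ with $|a_i|=b$ is even. Thus $n-n_0=2m$, and the nonzero $|a_i|$ can be listed as $b_1,b_1,\dots,b_m,b_m$. With $q=\prod_{i=1}^m(1+z^{b_i})$, equation \eqref{eq.sq} gives
$$\sum_j|\chi_j|^2=2^{n_0+1}|q|^2\qquad(|z|=1).$$

So $\psi_j=\chi_j/q$ is bounded on the unit circle. The polynomial $q$ is monic and has all its zeros on that circle. Hence $\psi_j\in\ZZ[z^{\pm1}]$, and
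$$\sum_j\psi_j(z)\psi_j(z^{-1})=2^{n_0+1}.$$
The highest and lowest coefficients of $\psi_j$ equal those of $\chi_j$, so they are positive. Therefore the top terms of the summands cannot cancel, and each $\psi_j$ is a monomial. We conclude that $\chi_j=e_jz^{r_j}q$ with positive integers $e_j$ satisfying $\sum_je_j^2=2^{n_0+1}$.

Setting $z=1$ in \eqref{eq.sq} with the minus sign gives $\dim N_j^0=\dim N_j^1=2^{m-1}e_j$. If $n_0=0$, then $\sum_je_j^2=2$, which proves (1). If $n_0\geq1$, the same equation gives $\chi_j^0=\chi_j^1$. Then $e_j=2c_j$, where $c_j$ is the dimension of the highest weight space of $N^1_j$. This proves (2), except for the inequality.

Let $0\neq v\in N_j^0$ have the highest weight, which is also the highest weight of $N_j^1$. The elements of $A^!_1$ of positive weight kill $v$. Those of weight zero send it into the highest weight space of $N_j^1$. At most $m$ of the $a_i$ are negative, so $\dim A^!_1v\leq m+c_j$.

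Choose a linear form $\xi$ on $N_j^0$ with $\xi(v)=1$, and define
$$\beta(a,b)=\xi(w^{-1}ab\,v)\qquad(a,b\in A^!_1).$$
Then $\beta$ is a tensor in $S_1\otimes S_1$ of rank at most $m+c_j$. It vanishes on the relations of $A^!$, so it is a relation of $A$. It takes the value $1$ on $w$, so it is not a relation of $S$. Its image in $S_2$ is therefore a nonzero multiple of $f$, and $\rank f\leq m+c_j$.
\end{proof}

\begin{corollary}\label{cor.hr}
Suppose that the quadric is smooth. If $n_0\leq2$, or if $n_0\leq6$ and $f$ has high rank, then $\uCM^{\ZZ}(A)\cong\cD^b(\mod k)$ for odd $n$, and $\uCM^{\ZZ}(A)\cong\cD^b(\mod(k\times k))$ for even $n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.wt}, $n$ and $n_0$ have the same parity, and the case $n_0=0$ is clear. For $n_0=1,2$, the equation $\sum c_j^2=2^{n_0-1}$ forces $(c_j)=(1)$ and $(1,1)$, respectively. If $f$ has high rank, then $c_j\geq\lceil n_0/2\rceil$. We finish by the count used in \cite{MU}: for $n_0=3,4,5,6$, the only solutions are $(2)$, $(2,2)$, $(4)$ and $(4,4)$. Thus $C(A)$ has one simple factor for odd $n$ and two for even $n$.
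\end{proof}

\end{document}
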